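\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lev}{lev}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}

\title{Lattice Angles and Hermite's Problem in Every Degree.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hermite asked for an analog of continued fractions that is periodic exactly on cubic irrationalities. We construct such an algorithm in every degree $n\ge 3$. The space $\R^n$ is cut into finitely many lattice angles, and on each of them the algorithm acts by one matrix of $\GL(n,\Z)$. It has no memory, and it is given neither the conjugates nor a minimal polynomial. The expansion of a vector is finite iff the coordinates are linearly dependent over $\Q$. An infinite expansion determines the ray of the vector, and it is eventually periodic iff the vector is proportional to a basis of a real number field. The first return map to the positive orthant is a strongly convergent algorithm with positive matrices and the same periodicity property. The construction is effective but not practical. As an application we show that periodicity of cubic vectors is undecidable for another algorithm of the same form.
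\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction.}

\subsection{The aim of this paper and some background.}
In lattice trigonometry~\cite{KarTrig} a planar angle with one lattice ray and one irrational ray is described, up to lattice congruence, by the continued fraction of its lattice tangent. By Lagrange's theorem this fraction is eventually periodic iff the tangent is a quadratic irrationality. The fraction is produced by a very simple device. One cuts the positive quadrant along the diagonal into two lattice angles, applies to each of them one unimodular matrix, and iterates.

In his letters to Jacobi, Ch.~Hermite~\cite{Her} raised the problem of characterizing cubic irrationalities by periodicity in a similar way. The problem has content only when the admissible algorithms are specified. We ask for a device of the same form as in the plane.

\vspace{1mm}
{\it Can one cut $\R^3$ into finitely many lattice angles, and choose a matrix of $\GL(3,\Z)$ for each of them, so that the eventually periodic rays of the resulting map are exactly the cubic ones?}
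\vspace{1mm}

We prove that the answer is positive, and that the same holds in every degree (Theorem~\ref{main}). To our knowledge, no algorithm of this form was known to have this property in any degree greater than two.

The earlier work falls into three groups. The algorithms of C.~G.~J.~Jacobi~\cite{Jac} and O.~Perron~\cite{Per}, of V.~Brun, of E.~Selmer, and many others (see~\cite{Lag93} and~\cite{Sch}) choose the next matrix by linear inequalities on the current vector. For them periodicity implies algebraicity, but the converse has been proved only for special families of vectors (see, for example,~\cite{Ber}).

The constructions of the second group have periodicity theorems, but they need algebraic information about the input. Klein's sails (H.~Tsuchihashi~\cite{Tsu}, E.~Korkina~\cite{Kor}) and Voronoi's algorithm (see J.~Buchmann~\cite{Buc}) use all conjugates of the vector. So does the $\sin^2$-algorithm. O.~Karpenkov proved its periodicity in the totally real cubic case~\cite{KarSin}; for the remaining cubic case see~\cite{KarHer}, \cite{KarCx}, and the work of L.~Tagnon~\cite{Tag}. The periodic representation of N.~Murru~\cite{Mur} starts from the minimal polynomial.

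The algorithms of the third group read only a real vector, but they store auxiliary data along the way. Here belong H.~Minkowski's criterion for algebraic numbers~\cite{Min}, the algorithm of H.~Ferguson and R.~Forcade~\cite{FF}, and the geodesic algorithm of J.~Lagarias~\cite{Lag94}. With unlimited storage one can force periodicity by searching for a unit and then repeating it. A map with finitely many linear pieces has no storage. It does not know the initial basis, or even the number of steps already made.

\subsection{Some distinctions between the planar and the higher-dimensional cases.}
Our algorithm has the form of the Euclidean one, but it lacks several of its virtues.\\
{\bf 1.} It adds coordinates as well as subtracts them. Its expansions resemble the signed length-sine sequences of broken lines in~\cite{KarTrig} rather than the positive sequences of sails.\\
{\bf 2.} The convergents are taken at the moments when the current vector is positive. We claim nothing about the intermediate bases. The first return map to the positive orthant is subtractive and, like the Jacobi--Perron algorithm, has countably many pieces.\\
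{\bf 3.} The number of angles is huge, and the algorithm is extremely slow. It carries out a search for a unit, and keeps the records of the search inside the vector being expanded.\\
{\bf 4.} Our results do not decide whether the Jacobi--Perron algorithm itself is periodic on all cubic vectors.

That simple piecewise linear maps can compute is well known; see J.~Conway~\cite{Con}, P.~Koiran, M.~Cosnard and M.~Garzon~\cite{KCG}, and A.~Ben-Amram~\cite{BA}. From this area we borrow M.~Minsky's coding of counters by prime powers~\cite{Minsky}, and the idea of making a machine stop from every configuration (compare~\cite{KS}). The new difficulty is that the same three real numbers must hold both the memory and an unknown vector, which the machine has to transform exactly. We overcome it in Lemma~\ref{parabola}.

\subsection{Description of the paper.}
In Section~1 we give the definitions, state the main theorem, and split it into two theorems. The first of them is proved in Section~2, where we construct a subtractive algorithm with countably many pieces that is periodic exactly on bases of number fields. In Section~3 we show how to keep counters inside a real vector. In Section~4 we deduce the second theorem, which says that every effective algorithm is a first return map of a finite one, and finish the proof. Appendix~A contains an application to undecidability, and Appendix~B lists unsolved questions.

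\section{Definitions and formulation of the results.}

This section introduces two classes of algorithms, finite and effective, and states our theorems about them.

\subsection{Preliminary notation.}
We fix $n\ge 3$ and the lattice $\Z^n\subset\R^n$. For a vector, a linear form, or a matrix, $|\cdot|$ denotes the greatest absolute value of an entry. Distances are measured in this norm, and logarithms are binary. The open positive orthant is denoted by $\Delta$.

An {\it integer form} is a nonzero linear form with integer coefficients. A {\it lattice angle} is a nonempty cone defined by finitely many inequalities $\ell>0$ with integer forms $\ell$.A vector is {\it irrational} if no integer form vanishes on it. It is a {\it field vector} if it is proportional to a vector whose coordinates form a basis of a real number field over $\Q$. This field has degree $n$ and is generated by the ratios of the coordinates. Both properties, and the field, are invariant under $\GL(n,\Z)$. A {\it Pisot unit} is a real algebraic unit greater than $1$ whose other conjugates have modulus less than $1$.

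\subsection{Finite algorithms. The main theorem.}

\begin{definition}
A {\it finite algorithm} is given by the following data.

{\it i$)$} A finite set of integer forms, containing the coordinates. Their kernels are called {\it walls}. The walls cut $\R^n$ into lattice angles, called {\it chambers}.

{\it ii$)$} A matrix $A_C\in\GL(n,\Z)$ for each chamber $C$.\\
We put $Tx=A_Cx$ for $x\in C$. The {\it expansion} of $x$ is the sequence of chambers containing $x,Tx,T^2x,\ldots$ It is {\it finite} if some iterate lies on a wall.
\end{definition}

Let $G_k^{-1}$ be the product of the first $k$ matrices applied to $x$, so that $x=G_kT^kx$. The columns of $G_k$ form a lattice basis, in which $x$ has the coordinates $T^kx$.

\begin{example}
In the plane, subtract the smaller coordinate of a positive vector from the greater one. For irrational $s>1$, the lengths of the constant blocks in the expansion of $(1,s)$ are the elements of the continued fraction of $s$. They form the length-sine sequence of the lattice arctangent of $s$.
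\end{example}

\begin{theorem}\label{main}{\bf (On Hermite's problem.)}
For every $n\ge3$ there is a finite algorithm such that the following holds for all $x\in\R^n$.\\
{\bf a).} The expansion of $x$ is infinite iff $x$ is irrational.\\
{\bf b).} An infinite expansion determines the ray $\R_{>0}x$. Moreover, there are infinitely many moments $k_0<k_1<\ldots$ at which $T^kx\in\Delta$. The lattice angles $G_{k_j}\Delta$ are nested, they contain $x$, and the columns of $G_{k_j}$ lie at distance $O(2^{-j})$ from the line $\R x$.\\
{\bf c).} The expansion of $x$ is infinite and eventually periodic iff $x$ is a field vector. In this case, from some moment on, each return to $\Delta$ divides the vector by the same Pisot unit of its field.
\end{theorem}

\begin{corollary}
Let $\alpha$ be real. The expansion of $(1,\alpha,\ldots,\alpha^{n-1})$ is finite iff $\alpha$ is algebraic of degree less than $n$. Otherwise it determines $\alpha$, and it is eventually periodic iff $\alpha$ is algebraic of degree $n$. \qed
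\end{corollary}

\subsection{Effective algorithms.}

Consider a Turing machine whose only access to a vector $x\in\Delta$ is the following: it may write down an integer form $\ell$ and ask for the sign of $\ell(x)$. If $\ell(x)=0$, the computation {\it breaks off}.

\begin{definition}
Suppose that for every $x\in\Delta$ the machine either breaks off, or halts and prints a matrix $B(x)\in\GL(n,\Z)$ with $B(x)^{-1}x\in\Delta$. Then the partially defined map $\Phi(x)=B(x)^{-1}x$ is called an {\it effective algorithm}.
\end{definition}

The vectors producing a given halting computation form a lattice angle. So $\Phi$ is piecewise unimodular with at most countably many pieces, and it is defined at all irrational vectors of $\Delta$. The machine is started afresh at each iteration of $\Phi$.

\begin{theorem}\label{subtractive}
There is an effective algorithm $\Phi$ with the following properties. For $x\in\Delta$ write $x^k=\Phi^k(x)$ and $B_k=B(x^k)$.\\
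{\bf a).} All the vectors $x^k$ are defined iff $x$ is irrational.\\
{\bf b).} The entries of each $B_k$ are positive, and the columns of $B_0\cdots B_{k-1}$ lie at distance at most $2^{-k}$ from $\R x$. For irrational $x$ the sequence $(B_k)$ determines the ray of $x$.\\
{\bf c).} For irrational $x$ the sequence $(B_k)$ is eventually periodic iff $x$ is a field vector. In this case there is a Pisot unit $\lambda$ of its field such that $x^{k+1}=\lambda^{-1}x^k$ for all large $k$.
\end{theorem}

\begin{theorem}\label{realization}{\bf (On first return maps.)}
Let $n\ge 3$, and let $\Phi$ be any effective algorithm. There is a finite algorithm $T$ with the following properties.\\
{\bf a).} Every infinite orbit of $T$ visits $\Delta$ infinitely often.\\
{\bf b).} If the orbit of $x\in\Delta$ returns to $\Delta$, then $\Phi(x)$ is defined and is the point of first return.
\end{theorem}

\section{A subtractive algorithm. Proof of Theorem~\ref{subtractive}.}

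In this section we construct $\Phi$. The idea is to use the shape of the current vector as a clock. The more unequal its coordinates are, the larger are the matrices that we try as a period.

\subsection{Good matrices.}
For $x\in\Delta$ let $\|w\|_x=\min_{t\in\R}|w-tx|$ be the distance from $w$ to the line $\R x$. We measure the distance between the rays of $x,\xi\in\Delta$ by
$$
\rho(x,\xi)=\Bigl|\frac{x}{|x|}-\frac{\xi}{|\xi|}\Bigr|.
$$
Note that $\rho(x,\xi)\le 2\|\xi\|_x/|\xi|$. Indeed, if $|x|=|\xi|=1$ and $|\xi-tx|=\varepsilon<1$, then $t>0$ and $|t-1|\le\varepsilon$; and in any case $\rho\le 1$.

\begin{definition}
The {\it level} of $x\in\Delta$ is the integer $\lev(x)=\lfloor \max_i x_i/\min_i x_i\rfloor$.\\
A matrix $B\in\GL(n,\Z)$ is {\it good} for $x\in\Delta$ if its entries are positive, $B^{-1}x\in\Delta$, and $\|b\|_x<\frac1{2n}$ for every column $b$ of $B$.\\
A sequence $B_0,B_1,\ldots$ is a {\it chain} for $x$ if each $B_k$ is good for $(B_0\cdots B_{k-1})^{-1}x$.
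\end{definition}

The condition $\|b\|_x<\frac1{2n}$ is equivalent to the inequalities $(2nb_i-1)x_j<(2nb_j+1)x_i$ for all $i,j$. So goodness of a given matrix is decided by the signs of finitely many integer forms.

\begin{lemma}\label{chain}
{\bf a).} Let $B_0,\ldots,B_{k-1}$ be a chain for $x$, and let $P=B_0\cdots B_{k-1}$. Then $\|p\|_x\le2^{-k}$ for every column $p$ of $P$, and
$$
\rho(x,\xi)\le 2n\,2^{-k}\quad\hbox{for every $\xi\in P\Delta$.}
$$
{\bf b).} If $x$ has an infinite chain, then $x$ is irrational, and the chain determines its ray.
\end{lemma}

\begin{proof}
Let $B$ be good for $x$, and let $x'=B^{-1}x$. If $w=tx'+r$, then $Bw=tx+Br$. Hence
\begin{equation}\label{half}
\|Bw\|_x\le\tfrac12\|w\|_{x'}.
\end{equation}
By induction $\|p\|_x\le 2^{-k}$. Now let $\xi=Pu$ with $u\in\Delta$. Then $\|\xi\|_x\le2^{-k}\sum u_i$. The columns of $P$ are nonzero and have nonnegative integer entries, so $|\xi|\ge\frac1n\sum u_i$. This proves the first statement.

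Suppose that the chain is infinite and $\ell(x)=0$ for an integer form $\ell$. For large $k$ we get $|\ell(p)|\le n|\ell|2^{-k}<1$ for all columns of $P$. So $\ell$ vanishes on a basis, which is impossible. Finally, a vector with the same chain lies in all the angles $P\Delta$, and therefore spans the same ray.
\end{proof}

\begin{lemma}\label{positive}
Let $\lev(x)=m$. Suppose that a lattice vector $b$ has a positive coordinate and $\|b\|_x\le\frac1{2n(m+1)}$. Then all coordinates of $b$ are positive.
\end{lemma}

\begin{proof}
Let $|x|=1$ and $|b-tx|\le\frac1{2n(m+1)}$. Some coordinate of $b$ is at least $1$, so $t\ge\frac12$. It remains to note that $x_i>\frac1{m+1}$ for all $i$.
\end{proof}

\subsection{Good matrices that raise the level.}
We use two known results.

{\it The flatness theorem} (A.~Khinchin; see~\cite{KL}). There is $\omega=\omega(n)\ge1$ with the following property. For every convex body $K\subset\R^n$ without lattice points there is an integer form $\ell$ with $\max_K\ell-\min_K\ell\le\omega$.

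{\it The theorem on unimodular covers} (W.~Bruns and J.~Gubeladze~\cite[Theorem~1.3]{BG}). There is $\kappa=\kappa(n)\ge1$ with the following property. The closed cone spanned by linearly independent $w_1,\ldots,w_n\in\Z^n$ is a union of cones spanned by lattice bases contained in $\kappa\cdot\conv(0,w_1,\ldots,w_n)$.

For irrational $x$ and $Q\ge1$ denote by $\eta(x,Q)$ the minimum of $|\ell(x)|/|x|$ over the integer forms with $|\ell|\le Q$. Thus $0<\eta(x,Q)\le1$.

\begin{lemma}\label{raise}
There is $c=c(n)$ such that every irrational $x\in\Delta$ of level $m$ has a good matrix $B$ with
$$
\lev(B^{-1}x)\ge2^m \qquad\hbox{and}\qquad |B|\le \frac{c\,4^m}{\eta(x,c\,8^m)}.
$$
\end{lemma}

\begin{proof}
Let $|x|=1$. Put $E=2^m\ge m+1$ and $\delta=1/(32\kappa nE^3)$.

First we surround the ray of $x$ by lattice vectors. Let $H$ be the hyperplane on which the sum of the coordinates vanishes, and let $\pi$ be the projection onto $H$ along $x$. The norm of $\pi$ is at most $n+1$. The vectors $u_i=e_i-\frac1n(1,\ldots,1)$ are the vertices of a simplex in $H$ with barycenter $0$. Hence there is $r=r(n)\in(0,1)$ such that $0\in\conv(\pi u_1',\ldots,\pi u_n')$ whenever $|u_i'-u_i|\le r$ for all $i$. Put
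$$
Q=\frac{\omega}{\delta r},\qquad L=\frac{2\omega}{\eta(x,Q)},\qquad
K_i=\{tx+\delta u:\ 1\le t\le 1+L,\ |u-u_i|\le r\}.
$$
An integer form $\ell$ varies on $K_i$ by at least $L|\ell(x)|$, and also by at least $2\delta r|\ell|$. The first number is at least $2\omega$ if $|\ell|\le Q$, and the second is at least $2\omega$ otherwise. So $K_i$ contains a lattice point $w_i$.

We have $\|w_i\|_x\le2\delta$ and $|w_i|\le L+2$, and the sum of the coordinates of $w_i$ is positive. Some convex combination of the $w_i$ lies in the kernel of $\pi$, so it is a positive multiple of $x$. Since $x$ is irrational, the $w_i$ are linearly independent. By the theorem on unimodular covers there is $B'\in\GL(n,\Z)$, with columns in $\kappa\cdot\conv(0,w_1,\ldots,w_n)$, such that $y=B'^{-1}x$ has nonnegative coordinates. As $y$ is irrational, $y\in\Delta$.

Now we raise the level. If $\lev(y)\ge E$, let $D$ be the identity matrix. Otherwise apply the subtractive Euclidean algorithm to $y_1$ and $y_2$. These two coordinates tend to zero while $y_3$ is fixed. We stop at the first vector $D^{-1}y$ of level at least $E$. The preceding vector $y'$ satisfies
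$$
y'_i>y_3/E>y_j/E^2\quad\hbox{for $i,j\in\{1,2\}$.}
$$
So the nonnegative matrix expressing $y$ through $y'$ has entries less than $E^2$. Therefore $D$ is nonnegative, and its column sums are at most $4E^2$.

Put $B=B'D$. Each column $b$ of $B$ has a positive sum of coordinates, and
$$
\|b\|_x\le 4E^2\cdot2\kappa\delta=\frac1{4nE},\qquad |b|\le4E^2\kappa(L+2).
$$
By Lemma~\ref{positive} the entries of $B$ are positive. Hence $B$ is good for $x$, and it satisfies both required inequalities.
\end{proof}

\subsection{Liouville inequalities.}
We say that a ray in $\Delta$ has {\it size at most} $S$ if it contains a vector whose coordinates are algebraic integers of one field of degree at most $n$, with all their conjugates of modulus at most $S$. A matrix with positive entries has exactly one invariant ray in $\Delta$, its {\it Perron ray}.

\begin{lemma}\label{liouville}
{\bf a).} The Perron ray of a positive integer matrix $B$ has size at most $(2|B|)^{c}$, where $c=c(n)$.\\
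{\bf b).} Let $x$ have size at most $S$, let $P\in\GL(n,\Z)$, and let $P^{-1}x\in\Delta$. Then $P^{-1}x$ has size at most $n!\,|P|^{n-1}S$.\\
{\bf c).} If $x$ is irrational and has size at most $S$, then $\eta(x,Q)\ge(nQS)^{-n}$.\\
{\bf d).} Distinct rays $x,x'$ of sizes at most $S,S'$ satisfy $\rho(x,x')\ge(2SS')^{-n^2}$.
\end{lemma}

\begin{proof}
The Perron eigenvalue $\lambda$ is simple, so a nonzero column of the adjugate of $\lambda I-B$ is an eigenvector. The conjugates of $\lambda$ have modulus at most $n|B|$. This gives~a). Statement~b) follows from Cramer's rule.

For c) and d) choose vectors as in the definition of size. The norm of a nonzero algebraic integer has modulus at least $1$. Applying this to $\ell(x)$ we get~c). For d) we apply it to a nonzero minor $x_ix'_j-x_jx'_i$. This minor has degree at most $n^2$, its conjugates have modulus at most $2SS'$, and its own modulus is at most $2SS'\rho(x,x')$.
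\end{proof}

By statements a) and d), distinct Perron rays of positive integer matrices with entries at most $2^m$ are at distance at least $2^{-c'm}$, where $c'=c'(n)$. We fix $m_0=m_0(n)$ so that $4n\,2^{-m^2}<2^{-c'm}$ for all $m\ge m_0$.

\begin{lemma}\label{separation}
Let $m\ge m_0$ and $|B|,|B'|\le2^m$. Suppose that $m^2$ copies of $B$ form a chain for $x$, and so do $m^2$ copies of $B'$. Then $B$ and $B'$ have the same Perron ray.
\end{lemma}

\begin{proof}
The Perron ray of $B$ lies in $B^{m^2}\Delta$. By Lemma~\ref{chain} its distance from the ray of $x$ is at most $2n\,2^{-m^2}$. The same holds for $B'$, and the choice of $m_0$ completes the proof.
\end{proof}

\subsection{Definition of the algorithm.}
Order $\GL(n,\Z)$ by increasing $|B|$, breaking ties lexicographically.

\begin{definition}\label{rule}
Let $x\in\Delta$ and $m=\lev(x)$. The matrix $B(x)$ is chosen as follows.\\
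{\bf I) Repetition.} Suppose that $m\ge m_0$ and that there is a matrix $B$ with $|B|\le2^m$ such that $m^2+1$ copies of $B$ form a chain for $x$ and $\lev(B^{-1}x)=m$. Then $B(x)$ is the first such matrix.\\
{\bf II) Raising.} Otherwise $B(x)$ is the first matrix $B$ that is good for $x$ and satisfies $\lev(B^{-1}x)\ge2^m$.
\end{definition}

The level, and all the conditions on a given matrix, are found by asking finitely many signs. The only unbounded search is in Rule~II, and for irrational $x$ it succeeds by Lemma~\ref{raise}. We enumerate all integer forms and let the machine ask for the sign of the $k$-th form before it examines the $k$-th matrix in Rule~II. Then on any other vector it either finds a matrix or breaks off. So $\Phi(x)=B(x)^{-1}x$ is an effective algorithm.

\subsection{Proof of Theorem~\ref{subtractive}.}\label{proof_sub}
The matrices $B_k$ form a chain for $x$, so a) and b) follow from Lemma~\ref{chain}.

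Suppose that $(B_k)$ is eventually periodic with period $p$. For large $k$ the vectors $x^k$ and $x^{k+p}$ have the same chain, so they are proportional. Hence $x^k$ spans the Perron ray of $B_k\cdots B_{k+p-1}$, and the ratios of its coordinates lie in a real field of degree at most $n$. Since $x^k$ is irrational, it is a field vector, and so is $x$.

Conversely, let $x$ be a field vector. It is enough to find $k$ such that $x^{k+1}=\lambda^{-1}x^k$ for some $\lambda$. Indeed, the rules are homogeneous, so all further steps then use the same matrix $B_k$. By~(\ref{half}) its other eigenvalues have modulus at most $\frac12$, so $\lambda$ is a Pisot unit of the field of $x$.

Suppose that there is no such $k$. We may assume that the coordinates of $x$ are algebraic integers of its field. Below $C$ denotes various constants depending only on $x$. Put
$$
P_k=B_0\cdots B_{k-1},\qquad \gamma_k=1+\log|P_k|.
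$$
By Lemma~\ref{liouville}b the ray of $x^k$ has size at most $2^{C\gamma_k}$.

\vspace{2mm}

{\it Step 1. The level grows faster than $\gamma_k$.} The level never decreases. Call $k$ an {\it entrance moment} if $k=0$ or $B_{k-1}$ was chosen by Rule~II. Let $k$ be such a moment and $m=\lev(x^k)$.

Suppose that the next $j\ge1$ steps use Rule~I. Any two consecutive matrices among them satisfy the assumptions of Lemma~\ref{separation} at the vector between the two steps. So all of them have the same Perron ray $\xi$, of size at most $2^{Cm}$. This ray lies in $B_k\cdots B_{k+j-1}\Delta$. By our assumption it is not the ray of $x^k$. Lemmas~\ref{liouville}d and~\ref{chain} give
$$
2^{-C(\gamma_k+m)}\le\rho(x^k,\xi)\le2n\,2^{-j}.
$$
Thus Rule~II is applied after $j\le C(\gamma_k+m)$ repetitions, where possibly $j=0$. At that moment
$$
\gamma_{k+j}\le\gamma_k+j(m+\log n)\le Cm^2\gamma_k .
$$
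Rule~II chooses a matrix of least norm. By Lemmas~\ref{raise} and~\ref{liouville}c we get $\log|B_{k+j}|\le C(m+\gamma_{k+j})$. So at the next entrance moment $k'=k+j+1$, of level $m'\ge2^m$, we have $\gamma_{k'}\le Cm^2\gamma_k$. Hence
$$
\frac{\gamma_{k'}}{m'}\le\frac{Cm^3}{2^m}\cdot\frac{\gamma_k}{m}.
$$
Therefore there are infinitely many entrance moments, and along them
\begin{equation}\label{ratio}
m\to\infty\qquad\hbox{and}\qquad \gamma_k/m\to0 .
\end{equation}

\vspace{2mm}

{\it Step 2. A unit becomes available for Rule~I.} The multipliers of the $\Z$-module spanned by the coordinates of $x$ form an order of the field. By Dirichlet's theorem this order contains a unit $\mu>1$ whose images under the other $n-1$ embeddings have modulus at most some $\theta<1$. Let $U\in\GL(n,\Z)$ be the matrix with $Ux=\mu x$. Its eigenvectors are the conjugates of $x$. Let $\varphi$ be the real linear form that equals $1$ at $x$ and vanishes on the other conjugates. Then
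$$
|U^jw-\mu^j\varphi(w)x|\le C\theta^j|w|\quad\hbox{for all $w\in\R^n$ and $j\ge0$.}
$$
The columns $p$ of $P_k$ are positive lattice vectors with $\|p\|_x\le2^{-k}$. So $\varphi(p)>0$ if $k$ is large.

Take a large entrance moment $k$, of level $m$, and put $B=P_k^{-1}U^jP_k$. Then $Bx^k=\mu^jx^k$, and each column of $B$ has the form
$$
\mu^j\varphi(p)\,x^k+v,\qquad\hbox{where }|v|\le2^{C\gamma_k}\theta^j .
$$
Choose a positive integer $j\le C(\gamma_k+\log m)$ for which $|v|\le\frac1{2n(m+1)}$. Each column is then a nonzero lattice vector with coordinates greater than $-1$, so it has a positive coordinate. By Lemma~\ref{positive} the matrix $B$ is positive, and hence good for $x^k$. It preserves the ray of $x^k$. So it preserves the level, and any number of its copies form a chain for $x^k$. Finally, by~(\ref{ratio}),
$$
\log|B|\le C(\gamma_k+\log m)\le m
$$
when $k$ is large enough.

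Thus Rule~I applies to $x^k$. By Lemma~\ref{separation} the chosen matrix $B_k$ has the same Perron ray as $B$, namely the ray of $x^k$. So $x^{k+1}$ is proportional to $x^k$, contrary to our assumption. Theorem~\ref{subtractive} is proved. \qed

\section{Counters inside a real vector.}

In this section we show that a finite list of linear instructions acting on $n\ge3$ real numbers can do everything that it could do with the help of additional integer counters.

\subsection{Flowcharts and counter programs.}

\begin{definition}
A {\it flowchart} acts on a vector $y\in\R^n$. It is a finite numbered list of instructions of three kinds:

-- replace $y$ by $Ay$, where $A\in\GL(n,\Z)$, and go to a given instruction;

-- go to one of two given instructions according to the sign of $\ell(y)$, where $\ell$ is an integer form, and break off if $\ell(y)=0$;

-- stop.\\
A {\it counter program} has in addition finitely many counters with nonnegative integer values. It may increase a counter by one, decrease a nonzero counter by one, and test a counter for zero. Its only operations on the vector are signed permutations of the coordinates, the addition $y_1\mapsto y_1+y_2$, and the test of the sign of $y_1$.\\
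A flowchart or a counter program is {\it total} if it stops or breaks off when started at any instruction, with any vector and any values of the counters.
\end{definition}

Every element of $\GL(n,\Z)$ is a product of signed permutations and the above addition. A flowchart can remember any bounded amount of information, such as a signed permutation or a residue, by using several copies of its instructions.

\begin{proposition}\label{eliminate}
Let $n\ge3$, and let $\Pi$ be a total counter program. There is a total flowchart $F$ with the following property. If $F$, started at its first instruction with a vector $x$, stops, then $\Pi$, started at its first instruction with $x$ and zero counters, stops with the same resulting vector.
\end{proposition}

We prove this proposition after three lemmas.

\subsection{Codes.}
A vector $z$ is {\it admissible} if $|z_i|<3z_n$ for all $i$. It is {\it reduced} if $0<z_i<z_n$ for all $i<n$. For admissible $z$ and an odd positive integer $M$ we define the {\it code}
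$$
[z,M]=(z_1+100Mz_n,\ z_2,\ \ldots,\ z_n).
$$

As long as $y_n>0$ is not changed, we use the coordinates
$$
s=y_1/y_n,\qquad t=y_2/y_n .
$$
A flowchart can apply lattice-affine transformations to the point $(s,t)$ and test affine inequalities with integer coefficients. Put $\alpha=z_1/z_n$ and $\beta=z_2/z_n$, so that $|\alpha|,|\beta|<3$. The point
$$
(s,t)=(\alpha+100a,\ \beta+100b)
$$
stores two nonnegative integers $a$ and $b$. They are changed by translations. The condition $a>0$ is equivalent to $s>3$, and $b>0$ is equivalent to $t>3$. The code $[z,M]$ corresponds to $(a,b)=(M,0)$.

The integer $M$ is measured in the unit $z_n$. The main difficulty is to change this unit. If we simply add $y_2$ to $y_n$, then the stored number is divided by the unknown real $1+\beta$. To compensate, we must first add $100M\beta$ to $s$, and there is no spare coordinate in which to count the additions. We make them by moving along a parabola.

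\begin{lemma}\label{parabola}
There is a flowchart that takes $[z,M]$ to $[z',M]$, where $z'=(z_1,\ldots,z_{n-1},z_n+z_2)$, for all odd positive $M$ and all $z$ such that $z$ and $z'$ are admissible.
\end{lemma}

\begin{proof}
Write $M=2N+1$. Subtract $100$ from $s$. Then, while $s>3$, add $(-200,100)$ to $(s,t)$. We arrive at the point $(\alpha,\beta+100N)$.

Now repeat the transformation
\begin{equation}\label{par}
(s,t)\mapsto(s+100t,\ t-100),
\end{equation}
testing after each pass whether $s+10t<0$, until this inequality holds. After $k$ passes
$$
s=\alpha+100k\beta+5000\,k(2N+1-k),\qquad t=\beta+100(N-k).
$$
If $1\le k\le2N$, then $N\ge1$ and $k(2N+1-k)\ge2N$. Hence
$$
s+10t>(-3-600N+10000N)+(-30-1000N)>0 .
$$
If $k=2N+1$, then
$$
s+10t<\bigl(3+300(2N+1)\bigr)+\bigl(30-1000(N+1)\bigr)<0 .
$$
So exactly $M$ passes are made, and we arrive at the point
$$
\bigl(\alpha+100M\beta,\ \beta-100(N+1)\bigr).
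$$

While $t<-3$, add $(200,100)$ to $(s,t)$; this takes $N+1$ passes. Then subtract $100$ from $s$. We obtain $(\alpha+100M(1+\beta),\beta)$, that is,
$$
y_1=z_1+100M(z_n+z_2),\qquad y_2=z_2 .
$$
It remains to add $y_2$ to $y_n$.
\end{proof}

\begin{lemma}\label{moves}
Each of the following operations on a code $[z,M]$ is performed by a flowchart. In a$)$ and b$)$ the number $M$ is preserved, and both the old and the new vector are assumed admissible.\\
{\bf a).} A given signed permutation of $z_1,\ldots,z_{n-1}$.\\
{\bf b).} The replacement of $z_i$ by $z_i\pm z_j$, for given $i\ne j$.\\
{\bf c).} The test of the sign of a given integer form in $z_j$ and $z_n$.\\
{\bf d).} For a given odd prime $p$: multiplication of $M$ by $p$, the test whether $p$ divides $M$, and division of $M$ by $p$ if it does.
\end{lemma}

\begin{proof}
Signed permutations of $z_2,\ldots,z_{n-1}$ are applied directly to $y$. To exchange $z_1$ and $z_2$, move from $(a,b)=(M,0)$ to $(0,M)$ by steps $(-1,1)$, and then exchange $y_1$ and $y_2$. These operations generate all the operations of a).

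By a), it is enough to prove b) for the replacements
$$
z_1\mapsto z_1+z_2,\qquad z_2\mapsto z_2+z_n,\qquad z_n\mapsto z_n+z_2 .
$$
The first two are applied directly to $y$, and the third is Lemma~\ref{parabola}. In the same way c) reduces to the case $j=2$, where $y_2=z_2$ and $y_n=z_n$.

Statement d) is Minsky's construction~\cite{Minsky}. To multiply, empty $a$ by steps $(-1,p)$. To test divisibility, empty $a$ by steps $(-1,1)$, remembering their number modulo $p$. To divide, empty $a$ by steps $(-p,1)$. In each case finish by emptying $b$ by steps $(1,-1)$.
\end{proof}

\begin{lemma}\label{reduce}
Fix $i\ne j$ and a sign. There is a flowchart which, started with $[z,M]$ for reduced $z$, either breaks off or produces $[z',M]$, where $z'$ is reduced and is obtained from $z$ by the replacement $z_i\mapsto z_i\pm z_j$ followed by a signed permutation. The flowchart remembers this signed permutation.
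\end{lemma}

\begin{proof}
If $i<n$, or if the sign is plus, the replacement gives an admissible vector. The same is true for $z_n\mapsto z_n-z_j$ when $2z_j<z_n$. When $2z_j>z_n$, we use instead the moves
$$
(z_j,z_n)\mapsto(z_j-z_n,\ z_n)\mapsto(z_j-z_n,\ z_j).
$$
They keep the vector admissible, and give the required result up to a signed permutation.

It remains to reduce an admissible vector, which we again call $z$. Test the signs of $z_1,\ldots,z_{n-1}$ and make them positive. Then for $l=1,\ldots,n-1$ compare $z_l$ with $z_n$. If $z_l>z_n$, exchange them by the moves
$$
(z_l,z_n)\mapsto(z_l-z_n,\ z_n)\mapsto(z_l-z_n,\ z_l)\mapsto(-z_n,\ z_l)\mapsto(z_n,\ z_l).
$$
During these moves the last coordinate does not decrease and $|z|$ does not increase, so all the vectors are admissible. Unless one of the tests breaks off, the final vector has positive coordinates and the last one is the greatest. Compare it once more with the others, so that a tie breaks off. All these moves and tests are provided by Lemma~\ref{moves}.
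\end{proof}

\subsection{Proof of Proposition~\ref{eliminate}.}
Assign distinct odd primes $p_1,\ldots,p_r$ to the counters of $\Pi$. Let $z$ be reduced, $M$ odd and positive, and $\sigma$ a signed permutation. The vector $[z,M]$, together with the remembered $\sigma$, represents the following state of $\Pi$: its vector is $\sigma z$, and its $i$-th counter is the exponent of $p_i$ in $M$. Other prime factors of $M$ play no role.

Each instruction of $\Pi$ is imitated by a flowchart. Signed permutations and the sign test involve only $\sigma$. The addition is given by Lemma~\ref{reduce}, and the operations on counters by Lemma~\ref{moves}d. At the beginning $F$ finds $\sigma$ and $z$ with $x=\sigma z$ by comparisons, and passes to $[z,1]$. When $\Pi$ stops, $F$ subtracts $100$ from $s$ while $s>3$, applies $\sigma$, and stops. This gives the required property of $F$.

To make $F$ total we add two kinds of checks. They do not affect a computation started at the first instruction.

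First, in every pass of every loop described above, $F$ tests that $y_n>0$, and stops if this fails. The coordinate $y_n$ is constant within a loop. With this check each loop ends from any starting vector. For loops of translations this is clear. Under the iteration of~(\ref{par}) both $t$ and $s$ tend to $-\infty$, so that loop ends too. The imitation of one instruction passes through boundedly many loops, none nested in another. Hence it ends wherever it is started. The same holds for the initial and the final parts of $F$.

Second, before imitating an instruction, $F$ verifies that $y$ is the code of a reduced vector, and stops if it is not. It tests that $0<y_i<y_n$ for $1<i<n$. While $s>3$ it adds $(-100,100)$ to $(s,t)$. It tests that the number of passes was odd and that now $0<s<1$. Then it restores $y$ by adding $(100,-100)$ while $t>3$. These two loops also contain the first check.

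Now start $F$ anywhere. After finitely many steps it stops, breaks off, or passes the second check from beginning to end. In the last case it represents some state of $\Pi$, and from then on it imitates $\Pi$ or breaks off. Since $\Pi$ is total, so is $F$. \qed

\section{Proofs of Theorems~\ref{realization} and~\ref{main}.}

In this section we turn an effective algorithm into a total counter program, and a total flowchart into a finite algorithm. Then we deduce the main theorem.

\subsection{Proof of Theorem~\ref{realization}: a preliminary lemma.}

\begin{lemma}\label{program}
For every effective algorithm $\Phi$ there is a total counter program which, started at its first instruction with $x\in\Delta$, either breaks off or stops with the vector $\Phi(x)$. In the second case $\Phi(x)$ is defined.
\end{lemma}

\begin{proof}
Call a counter program {\it bounded} if it is built from single instructions by composition, branching, and loops of the form
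$$
\hbox{``while $c>0$: decrease $c$, then perform $R$'',}
$$
where $R$ is a bounded program that does not change the counter $c$. By induction on the structure, a bounded program ends from every instruction and every state. Bounded programs compute all primitive recursive functions of the counters~\cite{MR}.

A bounded program can apply to $y$ a word in the permitted vector operations, if the word is coded in a counter. By Euclidean row reduction, a word for a given matrix of $\GL(n,\Z)$ is a primitive recursive function of the matrix. Likewise one finds, primitive recursively, a matrix of $\GL(n,\Z)$ whose first row is a positive multiple of a given integer form $\ell$. So a bounded program can find the sign of $\ell(y)$ and leave $y$ unchanged: it applies this matrix, tests $y_1$, and applies the inverse matrix.

One step of a Turing machine is primitive recursive. Hence there is a bounded program which, for the value $k$ of a distinguished counter, does the following. It clears the other counters and makes the coordinates of $y$ positive by changes of signs. It then imitates the first $k$ steps of the machine of $\Phi$ on $y$. If a matrix $B$ has been printed, it replaces $y$ by $B^{-1}y$ and stops. Otherwise it increases $k$ by one.

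Our counter program repeats this bounded program. Wherever it is started, it stops, breaks off, or reaches the beginning of a repetition. From then on it runs the machine on one fixed vector of $\Delta$ for longer and longer times. So it is total. If it is started at the first instruction with $x\in\Delta$, this fixed vector is $x$.
\end{proof}

\subsection{Proof of Theorem~\ref{realization}: conclusion.}
By Lemma~\ref{program} and Proposition~\ref{eliminate} there is a total flowchart $F$ which on $x\in\Delta$ either breaks off or stops with $\Phi(x)$. It remains to record the number of the current instruction in the position of the vector.

For $j=1,2,\ldots$ let $D_j$ be the matrix with the columns
$$
e_2-je_1,\quad e_2-(j+1)e_1,\quad e_3,\ \ldots,\ e_n .
$$
These matrices are unimodular. The lattice angles $D_j\Delta$ are pairwise disjoint and do not meet $\Delta$.

For a vector $y$ without zero coordinates let $\varepsilon(y)$ be the diagonal matrix of its signs, so that $\varepsilon(y)y\in\Delta$. Assign distinct indices $j(q,\varepsilon)$ to the finitely many pairs consisting of an instruction $q$ of $F$ and a diagonal sign matrix $\varepsilon$. Represent the state $(q,y)$ of $F$ by the vector
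$$
\langle q,y\rangle=D_{j(q,\varepsilon(y))}\,\varepsilon(y)\,y .
$$
Each vector of each of the angles $D_{j(q,\varepsilon)}\Delta$ represents exactly one state. We define $T$ by four rules.

{\it i$)$} If $x\in\Delta$, then $Tx=\langle q_1,x\rangle$, where $q_1$ is the first instruction.

{\it ii$)$} If one step of $F$ takes $(q,y)$ to $(q',y')$, then $T\langle q,y\rangle=\langle q',y'\rangle$.

{\it iii$)$} If $q$ is a stop instruction, then $T\langle q,y\rangle=\varepsilon(y)y$.

{\it iv$)$} If $x\notin\Delta$ represents no state, then $Tx=\varepsilon(x)x$.\\
In each case $T$ applies a matrix of $\GL(n,\Z)$. The case and the matrix are determined by the signs of finitely many integer forms: the coordinates, the forms defining the angles $D_{j(q,\varepsilon)}\Delta$, and the forms corresponding to the tests of $F$ and to the coordinates of $y'$. Take the kernels of all these forms as walls. Then $T$ is a finite algorithm.

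An infinite orbit that stays outside $\Delta$ from some moment on would give an infinite computation of $F$. This is impossible, since $F$ is total, and a) follows. An orbit starting at $x\in\Delta$ follows the computation of $F$ on $x$, and it can return to $\Delta$ only by rule {\it iii$)$}. At that moment $y=\Phi(x)\in\Delta$. This proves b). \qed

\subsection{Proof of Theorem~\ref{main}.}
Let $\Phi$ be the algorithm of Theorem~\ref{subtractive}, and let $T$ be the corresponding finite algorithm of Theorem~\ref{realization}.

The orbit of an irrational vector never meets a wall. Conversely, let the orbit of $x$ be infinite, and let $k_0<k_1<\ldots$ be the moments of its visits to $\Delta$. The vectors $x^j=T^{k_j}x$ form an infinite orbit of $\Phi$. So they are irrational, and so is $x$. This proves a).

An integer matrix is determined by its value at one irrational vector. Hence the product of the matrices applied between the moments $k_j$ and $k_{j+1}$ is $B_j^{-1}$, where $B_j=B(x^j)$. Thus
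$$
G_{k_j}=G_{k_0}B_0\cdots B_{j-1}.
$$
The coordinate hyperplanes are walls, so the expansion of $x$ determines the moments $k_j$, the matrix $G_{k_0}$, and all the $B_j$. Now b) follows from Theorem~\ref{subtractive}b.

If the expansion is eventually periodic, then for the same reason so is the sequence $(B_j)$, and $x$ is a field vector. If $x$ is a field vector, then $x^{j+1}=\lambda^{-1}x^j$ for all large $j$, where $\lambda$ is a Pisot unit. Positively proportional vectors have the same expansion, so the expansion of $x$ is eventually periodic. This proves c). \qed

\begin{remark}
The construction of $T$ is effective, and $T$ depends only on $n$. For a field vector the intermediate bases converge as well: by periodicity, the distances from the columns of $G_k$ to $\R x$ tend to zero along the whole sequence.
\end{remark}

\appendix

\section{On the fields recognized by finite algorithms.}

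In this appendix we show that a finite algorithm can be periodic on a prescribed family of fields. It follows that the question of periodicity, which Jacobi's algorithm raises, has no algorithmic answer for general finite algorithms. This is an analog of Conway's theorem~\cite{Con} on maps of Collatz type.

A set $\mathcal K$ of real number fields of degree $n$ is {\it recursively enumerable} if some Turing machine lists real algebraic numbers generating exactly these fields.

\begin{theorem}\label{fields}
Let $n\ge3$, and let $\mathcal K$ be recursively enumerable. There is a finite algorithm satisfying statements a$)$ and b$)$ of Theorem~\ref{main} for which an infinite expansion is eventually periodic iff it is the expansion of a field vector whose field belongs to $\mathcal K$.
\end{theorem}

\begin{proof}
Add one condition to Rule~I of Definition~\ref{rule}: the Perron eigenvalue of $B$ generates one of the fields listed during the first $m$ steps of the enumeration. This condition is decidable, so we again get an effective algorithm. Statements a) and b) of Theorem~\ref{subtractive} hold as before.

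Let $x$ be a field vector whose field is in $\mathcal K$. Step~1 of Subsection~\ref{proof_sub} is unchanged. The matrix constructed in Step~2 has the Perron eigenvalue $\mu^j$. Only one embedding of the field takes $\mu^j$ outside the unit disc, so $\mu^j$ generates the field. Hence this matrix satisfies the new condition for large $m$, and $(B_k)$ is eventually constant.

Conversely, let $(B_k)$ be eventually periodic. As before, $x$ is a field vector and the rays of the $x^k$ repeat. So the level is bounded, and from some moment $k$ on only Rule~I is used. By Lemmas~\ref{separation} and~\ref{chain} the vector $x^k$ spans the Perron ray of $B_k$. The eigenvalue lies in the field of $x$ and generates a field of $\mathcal K$. Both fields have degree $n$, so they coincide.

It remains to apply Theorem~\ref{realization} as in the proof of Theorem~\ref{main}.
\end{proof}

\begin{corollary}
There is a finite algorithm in $\R^3$ for which the following problem is undecidable: given a prime $p$, determine whether the expansion of $(1,p^{1/3},p^{2/3})$ is eventually periodic.
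\end{corollary}

\begin{proof}
Distinct primes give distinct fields $\Q(p^{1/3})$. Let $p$ run over a recursively enumerable set of primes that is not recursive, and apply Theorem~\ref{fields}.
\end{proof}

\section{Some unsolved questions.}

The algorithm of Theorem~\ref{subtractive} is subtractive but has infinitely many pieces. The algorithm of Theorem~\ref{main} has finitely many pieces but is not subtractive.

\begin{problem}
Does Theorem~\ref{main}c hold on $\Delta$ for some finite algorithm that preserves $\Delta$ and has all the matrices $A_C^{-1}$ nonnegative?
\end{problem}

The next two questions concern the quality of the algorithm.

\begin{problem}
Can one require in Theorem~\ref{main} that $T^kx\to0$, and that the columns of $G_k$ approach $\R x$ along the whole sequence, for every irrational $x$?
\end{problem}

\begin{problem}
{\bf a).} What is the least number of chambers in Theorem~\ref{main} for $n=3$?\\
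{\bf b).} Can the preperiod and the period be bounded by a polynomial in the size of the ray?
\end{problem}

In the plane the period of the continued fraction is a complete invariant of a quadratic irrationality up to lattice equivalence. Our periods depend on the chosen basis.

\begin{problem}
Is there a finite algorithm as in Theorem~\ref{main} for which any two $\GL(n,\Z)$-equivalent field vectors have the same period?
\end{problem}

\end{document}
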